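\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hm}{\mathrm H}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Fiber versus Global Julia Sets]{Fiber versus Global Julia Sets of\\ Semi--Hyperbolic Rational Semigroups:\\ A Short Proof of the Dimension Gap}
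\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atnip, Sumi, and Urba\'nski proved that, for a finely non--recurrent rational semigroup with the Nice Open Set Condition, every fiber Julia set has smaller Hausdorff dimension than the global Julia set, and that the gap is uniform when the semigroup is expanding. We give a short proof based on normal families and elementary properties of Hausdorff measures, with no thermodynamic formalism. It yields a uniform gap, without expansion, for all *semi--hyperbolic semigroups with at least two generators that satisfy the ordinary Open Set Condition. In the absence of any separation condition, it shows that the gap is present exactly when no generator has the same Julia set as the semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f_1,\dots,f_u$ be non--constant rational maps of the Riemann sphere $\oc$. Their finite compositions form the \textbf{rational semigroup} $G=\langle f_1,\dots,f_u\rangle$. Its \textbf{Fatou set} $F(G)$ is the largest open set on which $G$ is a normal family, and its \textbf{Julia set} is $J(G):=\oc\setminus F(G)$. For a single map $g$ we write $J(g):=J(\langle g\rangle)$. The subject goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren \cite{ZR}. A basic identity (see \cite{Su00}) is
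\begin{equation}\label{bss}
J(G)=f_1^{-1}(J(G))\cup\dots\cup f_u^{-1}(J(G)).
\end{equation}

Each $\om\in\Sigma_u:=\{1,\dots,u\}^{\mathbb N}$ selects the sequence of maps
$$
f_{\om|_n}:=f_{\om_n}\circ\dots\circ f_{\om_1},\qquad n\ge0.
$$
The points near which this sequence fails to be normal form the \textbf{fiber Julia set} $J_\om\subset J(G)$. We compare the Hausdorff dimensions $\HD(J_\om)$ and $\HD(J(G))$ for the following class of semigroups, named as in \cite{ASU}.

\begin{dfn}\label{dsh}
The semigroup $G$ is \textbf{semi--hyperbolic} if there are $N\ge1$ and $\delta_0>0$ such that, for every $g\in G$ and every spherical disk $B$ of radius $\delta_0$ centered in $J(G)$, the map $g$ has degree at most $N$ on each component of $g^{-1}(B)$. It is \textbf{*semi--hyperbolic} if moreover
\begin{enumerate}
\item some element of $G$ has degree at least two,
\item all M\"obius maps in $G$ are loxodromic, and
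\item $F(G)\neq\emptyset$.
\end{enumerate}
The generators satisfy the \textbf{Open Set Condition} if, for some non--empty open $U\subset\oc$, the sets $f_1^{-1}(U),\dots,f_u^{-1}(U)$ are pairwise disjoint subsets of $U$.
\end{dfn}

Sumi laid the foundations for this class in \cite{Su01}. In \cite{Su06} he showed that the sets $J_\om$ are uniformly porous in the sphere, so that $\sup_\om\HD(J_\om)<2$. Sumi and Urba\'nski \cite{SU} determined the dimensions and geometric measures of $J(G)$ under the Nice Open Set Condition, which asks in addition that $U$ occupy a definite proportion of each small disk centered in $\overline U$. The comparison of the fibers with $J(G)$ was settled by the following principal result of \cite{ASU}.

\begin{thm}[{Atnip, Sumi, and Urba\'nski \cite[Section 16]{ASU}}]\label{tASU}
Let $G=\langle f_1,\dots,f_u\rangle$, $u\ge2$, be finely non--recurrent and satisfy the Nice Open Set Condition. Then $\HD(J_\om)<\HD(J(G))$ for all $\om\in\Sigma_u$. If $G$ is also expanding, then $\sup_\om\HD(J_\om)<\HD(J(G))$.
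\end{thm}

The assumption $u\ge2$ is tacit in \cite{ASU}; for $u=1$ the only fiber Julia set is $J(G)$ itself. Finely non--recurrent semigroups are *semi--hyperbolic semigroups with further restrictions on their critical orbits (see Remark~\ref{rFNR}). The proof in \cite{ASU}, the only one we know of, passes through conformal measures, nice families, a graph directed system with countable alphabet, exponential tail estimates, Gibbs states, and a spectral gap for a transfer operator.

We use none of these tools, and no result proved in \cite{ASU} or \cite{SU}. We obtain the following theorem, which contains both assertions of Theorem~\ref{tASU}.

\begin{thm}\label{tA}
Let $G=\langle f_1,\dots,f_u\rangle$, $u\ge2$, be *semi--hyperbolic and satisfy the Open Set Condition. Then
$$
\sup_{\om\in\Sigma_u}\HD(J_\om)<\HD(J(G)).
$$
\end{thm}

The Open Set Condition serves only to exclude the one obvious obstruction.

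\begin{thm}\label{tB}
Let $G=\langle f_1,\dots,f_u\rangle$ be *semi--hyperbolic. Then $\sup_\om\HD(J_\om)$ is attained, and it is smaller than $\HD(J(G))$ if and only if
\begin{equation}\label{H}
J(f_i)\neq J(G)\quad\text{for all } i=1,\dots,u.
\end{equation}
\end{thm}

Within this class, Theorem~\ref{tB} also answers the question in \cite[Appendix D]{ASU} of whether a fiber can have the dimension of $J(G)$.

Here is the plan. Put $h:=\HD(J(G))$ and $s:=\sup_\om\HD(J_\om)$, and write $\Hm^t$ for $t$--dimensional Hausdorff measure. Section~\ref{sPre} states the results we quote. In Section~\ref{sRes} we show that the dynamics magnifies small disks through a \emph{compact} family of \emph{non--constant} holomorphic functions. Section~\ref{sOSC} derives \eqref{H} from the Open Set Condition. In Sections~\ref{sFin} and~\ref{sFib} the compact family yields three facts:
\begin{itemize}
\item $\Hm^h(J(G))<\infty$;
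\item consequently, if \eqref{H} holds, $\Hm^h(J_\om)=0$ for every $\om$;
\item $\Hm^s(J_\tau)>0$ for some $\tau$.
\end{itemize}
The last two facts force $s<h$. Critical orbits never have to be followed. Critical points of the magnifying maps matter only after a passage to the limit, and there they form a finite set, which has measure zero.

Several ingredients are adapted from earlier work. Section~\ref{sRes} is a semigroup version of the conformal elevator; for one semi--hyperbolic map see Carleson, Jones, and Yoccoz \cite{CJY} and Ntalampekos \cite{Nt}. Counting disjoint preimages of $U$ by their area is a device of \cite{SU}, modeled on Hutchinson \cite{Hu}. The first fact is an instance of Falconer's implicit theorem \cite{Fa}, whose proof we include. The second follows the familiar argument that a porous set has no density points, with $J(G)$ as the ambient space. The third uses Furstenberg's microsets \cite{Fu} (see also \cite[Section 5.1]{Fr}), handled through Hausdorff content as in K\"aenm\"aki and Rutar \cite{KR}. Our contribution is to apply these ideas to all fibers at once and to identify \eqref{H} as the exact condition for a gap.

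\section{Preliminaries on *Semi--Hyperbolic Rational Semigroups}\label{sPre}

Until the end of Section~\ref{sFib}, $G=\langle f_1,\dots,f_u\rangle$ is *semi--hyperbolic and $J:=J(G)$. M\"obius conjugation affects neither the hypotheses nor the conclusions of Theorems~\ref{tA} and~\ref{tB}, so we assume $\infty\in F(G)$. Then $J$ is a compact subset of $\CC$. It is infinite, since it contains the Julia set of a map of degree at least two. By \eqref{bss},
$$
g^{-1}(J)\subset J\quad\text{for all } g\in G,
$$
which we use without further comment. Distances are Euclidean, $B(z,r)$ is an open disk, $\DD:=B(0,1)$, and $\sigma$ is the shift on $\Sigma_u$.

The only substantial result on semigroups needed for Theorems~\ref{tA} and~\ref{tB} is the following. It is also a starting point of \cite{ASU}, where it is quoted in this form.

\begin{thm}[{Sumi \cite[Corollary 2.16]{Su01}}]\label{tShr}
There are $\delta,C,\kappa>0$ such that, for all $x\in J$, $\om\in\Sigma_u$, and $n\ge0$, each component of $f_{\om|_n}^{-1}(B(x,\delta))$ is a simply connected domain in $\CC$ of diameter at most $Ce^{-\kappa n}$.
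\end{thm}

By the maximum principle this stays true when $\delta$ is decreased. We fix $\delta\le1$ so small that, in addition, $f_{\om|_n}$ has degree at most $N$ on each of these components.

Besides Montel's theorems, we use two textbook facts. Recall that a point is \textbf{exceptional} for a rational map $\gamma$ of degree at least two if its backward orbit is finite. Such a point has exactly one preimage under each iterate of $\gamma$.

\begin{fact}[{\cite[Theorem 6.9.4]{Be}}]\label{fBlow}
Let $\gamma$ be a rational map of degree at least two, $W$ an open set meeting $J(\gamma)$, and $K$ a compact set containing no exceptional point of $\gamma$. Then $\gamma^m(W)\supset K$ for all large $m$.
\end{fact}

\begin{fact}[{\cite[Theorem 6.2]{Ma}}]\label{fDen}
If $A\subset\CC$ is a Borel set with $\Hm^t(A)<\infty$, then $\lim_{r\to0}r^{-t}\,\Hm^t(A\cap B(z,r))=0$ for $\Hm^t$--almost every $z\notin A$.
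\end{fact}

Theorem~\ref{tShr} gives a convenient description of the fibers.

\begin{lem}\label{lFib}
For every $\om\in\Sigma_u$,
$$
J_\om=\{z: f_{\om|_n}(z)\in J\text{ for all }n\ge0\}.
$$
If $z\in J_\om$ and $r>0$, then
\begin{equation}\label{grow}
f_{\om|_n}(B(z,r))\not\subset B(f_{\om|_n}(z),\delta)\quad\text{for all large }n.
\end{equation}
In particular, no subsequence of $(f_{\om|_n})$ is normal near $z$.
\end{lem}

\begin{proof}
If some $f_{\om|_n}(z)$ lies in $F(G)$, then the sequence is normal near $z$, so $z\notin J_\om$. If all these points lie in $J$, then \eqref{grow} holds as soon as $Ce^{-\kappa n}<2r$, by Theorem~\ref{tShr}. Hence no subsequence is equicontinuous at $z$, and $z\in J_\om$.
\end{proof}

Together with \eqref{bss}, this lemma immediately gives the following.

\begin{cor}\label{cFib}
\begin{enumerate}
\item[(a)] $J=\bigcup_\om J_\om$, and $f_{\om|_n}(J_\om)\subset J_{\sigma^n\om}$ for all $\om$ and $n$.
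\item[(b)] The set $\{(\om,z):z\in J_\om\}\subset\Sigma_u\times\CC$ is compact.
\item[(c)] $J(f_i)=J$ if and only if $f_i(J)\subset J$, that is, if and only if $f_i^{-1}(J)=J$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rFNR}
Let us check that Theorem~\ref{tA} covers the semigroups of Theorem~\ref{tASU}. The Nice Open Set Condition includes the Open Set Condition. The definition of fine non--recurrence includes (1)--(3) of Definition~\ref{dsh} and the next two conditions.
\begin{enumerate}
\item[(i)] Each point of $J(G)$ has a neighborhood containing no constant that is the locally uniform limit, on some domain, of a sequence from $G$.
\item[(ii)] No critical point $c$ of a generator $f_i$ with $f_i(c)\in J(G)$ lies in the closure of the set of critical values of elements of $G$.
\end{enumerate}
Sumi's version of Ma\~n\'e's theorem \cite{Su01} says that, given (1)--(3), $G$ is semi--hyperbolic provided that (i) holds and each such $c$ is at positive distance from its own critical values and all their images under $G$. The latter requirement follows from (ii). Thus finely non--recurrent semigroups are *semi--hyperbolic, as is also observed in \cite[Section 5]{ASU}.
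\end{rem}

\section{A Compact Family of Rescaled Maps}\label{sRes}

In this section we iterate a small disk until it reaches a fixed size, and we show that the resulting map stays bounded on the disk of twice the radius. Put
$$
\ell:=60N\quad\text{and}\quad\eta:=\delta e^{-\ell}.
$$
By uniform continuity there is $\ve\in(0,\eta)$ such that
\begin{equation}\label{step}
f_i(B(x,\ve))\subset B(f_i(x),\eta)\quad\text{for all } i \text{ and all } x\in f_i^{-1}(J).
\end{equation}
Let $\cF$ be the family of holomorphic functions $\varphi:B(0,2)\to\CC$ such that
$$
\varphi(0)\in J,\qquad \sup_{|w|<2}|\varphi(w)-\varphi(0)|\le\delta,\qquad \max_{|w|\le1}|\varphi(w)-\varphi(0)|\ge\ve.
$$
By Montel's theorem $\cF$ is compact in the topology of locally uniform convergence, and it contains no constant function.

\begin{lem}\label{lRes}
For all $\om\in\Sigma_u$, $z\in J_\om$, and $r\in(0,\ve]$, there is $n\ge1$ such that the function $w\mapsto f_{\om|_n}(z+rw)$ belongs to $\cF$.
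\end{lem}

\begin{proof}
By \eqref{grow} there is a least $n$ with $f_{\om|_n}(B(z,r))\not\subset B(f_{\om|_n}(z),\ve)$, and $n\ge1$ because $r\le\ve$. Put $g:=f_{\om|_n}$ and $y:=g(z)\in J$. By minimality and \eqref{step},
$$
g(B(z,r))\subset B(y,\eta).
$$
Let $V\supset B(z,r)$ be the component of $g^{-1}(B(y,\delta))$ containing $z$. All that remains is to show that $B(z,2r)\subset V$, which we do by the length--area method.

Suppose that $p\in B(z,2r)\setminus V$, so that $r\le|p-z|<2r$. For $r<t<2r$ the circle $\Gamma_t:=\partial B(p,t)$ meets $B(z,r)$. It is not contained in $V$, because $V\subset\CC$ is simply connected and $p\notin V$. So $\Gamma_t$ has an arc in $V$ along which $|g-y|$ passes from $\eta$ to $\delta$. Define
$$
q:=\frac{|g'|}{|g-y|}\quad\text{on }\{x\in V:|g(x)-y|>\eta\},
$$
and $q:=0$ elsewhere. Then $\int_{\Gamma_t}q\,|dx|\ge\log(\delta/\eta)=\ell$, and the Cauchy--Schwarz inequality gives $\int_{\Gamma_t}q^2\,|dx|\ge\ell^2/(2\pi t)$. Integrate over $t\in(r,2r)$. Since $g$ has degree at most $N$ on $V$, we get
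$$
\frac{\ell^2\log2}{2\pi}\le\iint_{\CC}q^2\,dA\le N\iint_{\eta<|\zeta|<\delta}\frac{dA(\zeta)}{|\zeta|^2}=2\pi N\ell .
$$
Thus $\ell\le4\pi^2N/\log2<60N$, a contradiction.
\end{proof}

\begin{cor}\label{cRes}
There is $\rho>0$ such that, for all $\om$, $z$, $r$, $n$ as in Lemma~\ref{lRes}, the map $g=f_{\om|_n}$ is $(1/r)$--Lipschitz on $B(z,r)$ and
$$
g(B(z,r))\supset B(g(z),\rho).
$$
\end{cor}

\begin{proof}
For $\varphi\in\cF$, Cauchy's estimate gives $|\varphi'|\le\delta\le1$ on $\DD$, whence the Lipschitz bound. If no $\rho$ worked, there would be $\varphi_k\to\varphi$ in $\cF$ and points $a_k\notin\varphi_k(\DD)$ with $a_k\to\varphi(0)$. The functions $\varphi_k-a_k$ have no zeros in $\DD$, while their limit is non--constant and vanishes at $0$. This contradicts Hurwitz's theorem.
\end{proof}

\section{The Open Set Condition}\label{sOSC}

This is the only section in which a separation condition appears. The first half of the proof shows that the density requirement of the Nice Open Set Condition holds automatically at points of $J$.

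\begin{prop}\label{pOSC}
If $u\ge2$ and the Open Set Condition holds, then \eqref{H} holds.
\end{prop}

\begin{proof}
On $\oc\setminus\overline U$ all elements of $G$ omit $U$, so $J\subset\overline U$ by Montel's theorem. For $\varphi\in\cF$, the open set $\varphi(\DD)$ therefore meets $U$, and $\area(\DD\cap\varphi^{-1}(U))>0$. By Fatou's lemma this area is a lower semicontinuous function of $\varphi$, so it has a positive minimum $\alpha\pi$ on $\cF$. Since $g^{-1}(U)\subset U$ for all $g\in G$, Lemma~\ref{lRes} and Corollary~\ref{cFib}(a) give
\begin{equation}\label{dens}
\area(U\cap B(z,r))\ge\alpha\pi r^2\qquad(z\in J,\ 0<r\le\ve).
\end{equation}

Suppose that \eqref{H} fails, say $f_1(J)\subset J$. Fix an integer $m>1/\alpha$ and put $g_k:=f_1\circ f_2^k$ for $1\le k\le m$. The sets $g_k^{-1}(U)$ are pairwise disjoint, since for $j<k$ the map $f_2^j$ sends $g_j^{-1}(U)$ into $f_1^{-1}(U)$ and $g_k^{-1}(U)$ into $f_2^{-1}(U)$.

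In the infinite set $f_2^{-m}(J)\subset J$ choose a point $x$ that is critical for none of $g_1,\dots,g_m$. For each $k\le m$ we have $f_2^k(x)\in J$, and hence $g_k(x)\in J$. As $g_k$ is conformal at $x$, \eqref{dens} shows that $g_k^{-1}(U)$ has lower Lebesgue density at least $\alpha$ at $x$. Disjointness gives $m\alpha\le1$, a contradiction.
\end{proof}

\section{Finiteness of the Hausdorff Measure of the Global Julia Set}\label{sFin}

We first show that every small piece of $J$ can be mapped onto all of $J$ with controlled stretching.

\begin{lem}\label{lOnto}
There is $L\ge1$ such that, for all $z\in J$ and $r\in(0,\ve]$, some $(L/r)$--Lipschitz map sends a subset of $J\cap B(z,r)$ onto $J$.
\end{lem}

\begin{proof}
Take $\gamma\in G$ of degree $d\ge2$. No exceptional point of $\gamma$ lies in $J$, because $\gamma^m$ has local degree $d^m$ at the preimage of such a point, and $d^m>N$ for large $m$.

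Cover $J$ by finitely many disks $D_j$ of radius $\rho/2$ centered in $J$. By Montel's theorem, the image of $D_j$ under some element of $G$ meets the infinite set $J(\gamma)$. Fact~\ref{fBlow} then provides $g_j\in G$ with $g_j(D_j)\supset J$. The map $g_j$ is holomorphic near the compact set $g_j^{-1}(J)\subset\CC$, hence Lipschitz on that set. Let $L\ge1$ be a common Lipschitz constant.

Given $z$ and $r$, choose $\om$ with $z\in J_\om$ and take $g$ from Corollary~\ref{cRes}. Then $g(B(z,r))$ contains some $D_j$. The restriction of $g_j\circ g$ to $B(z,r)\cap(g_j\circ g)^{-1}(J)$ is the required map.
\end{proof}

The next proof is Falconer's \cite{Fa}.

\begin{prop}\label{pFin}
If $h=\HD(J)$, then $\Hm^h(J)<\infty$.
\end{prop}

\begin{proof}
Fix $a\in(0,1)$ and a maximal subset of $J$ whose points are at mutual distances at least $a$. Let $m$ be its cardinality, and put $\lambda:=a/(5L)$. For $z\in J$ and $r\le\ve$, Lemma~\ref{lOnto} gives $m$ points of $J\cap B(z,r)$ at mutual distances at least $5\lambda r$. The closed disks of radius $2\lambda r$ about these points lie in $\overline B(z,2r)$ and are at mutual distances at least $\lambda r$.

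Start with $r=\ve$ and repeat the construction in each new disk. At stage $k$ there are $m^k$ closed disks of radius $2\lambda^k\ve$, centered in $J$, at mutual distances at least $\lambda^k\ve$. Giving each of them mass $m^{-k}$ defines a probability measure on $J$ for which sets of diameter less than $\lambda^k\ve$ have mass at most $m^{-k}$. By the mass distribution principle $h\ge\log m/\log(1/\lambda)$, that is, $m\le(5L/a)^h$.

By maximality, $m$ disks of radius $a$ cover $J$, and $m(2a)^h\le(10L)^h$. Letting $a\to0$ gives $\Hm^h(J)\le(10L)^h$.
\end{proof}

\section{Fiber Julia Sets versus the Global Julia Set}\label{sFib}

We now prove the two statements about Hausdorff measures of fibers and deduce the main theorems. We begin with a topological observation.

\begin{lem}\label{lND}
If \eqref{H} holds, then every $J_\om$ is nowhere dense in $J$.
\end{lem}

\begin{proof}
Choose a block $abc$ of three symbols that occurs infinitely often in $\om$. By Corollary~\ref{cFib}(c) and the surjectivity of rational maps,
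$$
J\supsetneq f_a^{-1}(J)\supsetneq(f_b\circ f_a)^{-1}(J)\supsetneq(f_c\circ f_b\circ f_a)^{-1}(J).
$$
So $A:=J\setminus(f_c\circ f_b\circ f_a)^{-1}(J)$ has at least three points.

Suppose that $\emptyset\ne D\cap J\subset J_\om$ for an open disk $D$. Whenever $\sigma^n\om$ begins with $abc$, the map $f_{\om|_n}$ omits $A$ on $D$. Indeed, a point $x\in D$ with $f_{\om|_n}(x)\in A$ would lie in $J$, hence in $J_\om$, although $f_{\om|_{n+3}}(x)\notin J$. By Montel's theorem this subsequence is normal on $D$, contrary to Lemma~\ref{lFib}.
\end{proof}

\begin{prop}\label{pNull}
If \eqref{H} holds and $h=\HD(J)$, then $\Hm^h(J_\om)=0$ for every $\om\in\Sigma_u$.
\end{prop}

\begin{proof}
Suppose that $\Hm^h(J_\om)>0$. By Proposition~\ref{pFin}, Fact~\ref{fDen} applies to $J\setminus J_\om$ and gives $z\in J_\om$ with
\begin{equation}\label{zero}
\lim_{r\to0}r^{-h}\,\Hm^h\bigl((J\setminus J_\om)\cap B(z,r)\bigr)=0.
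\end{equation}
Take radii $r_k\to0$ and the corresponding maps $g_k=f_{\om|_{n_k}}$ of Corollary~\ref{cRes}. Passing to a subsequence, assume that $\sigma^{n_k}\om\to\tau$ and $g_k(z)\to y\in J$. By Lemma~\ref{lND} there is a closed disk $D\subset B(y,\rho/2)$, centered in $J$, that misses $J_\tau$. For large $k$ we have $D\subset g_k(B(z,r_k))$ and, by Corollary~\ref{cFib}(b), $D\cap J_{\sigma^{n_k}\om}=\emptyset$. Thus each point of $J\cap D$ has a $g_k$--preimage in $B(z,r_k)$, and this preimage lies in $J\setminus J_\om$. Since $g_k$ is $(1/r_k)$--Lipschitz on $B(z,r_k)$,
$$
\Hm^h(J\cap D)\le r_k^{-h}\,\Hm^h\bigl((J\setminus J_\om)\cap B(z,r_k)\bigr).
$$
By \eqref{zero}, $\Hm^h(J\cap D)=0$. Lemma~\ref{lOnto} now gives $\Hm^h(J)=0$, which contradicts $\Hm^h(J_\om)>0$.
\end{proof}

To pass from measure to dimension we use the \textbf{Hausdorff content}
$$
\Hm^t_\infty(A):=\inf\Bigl\{\sum_j(\diam A_j)^t: A\subset\bigcup_jA_j\Bigr\},\qquad t>0.
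$$
It is countably subadditive and has the same null sets as $\Hm^t$.

\begin{prop}\label{pMax}
If $s=\sup_\om\HD(J_\om)$, then $\Hm^s(J_\tau)>0$ for some $\tau\in\Sigma_u$.
\end{prop}

\begin{proof}
If $s=0$, any non--empty fiber will do. So let $s>0$.

Given $t\in(0,s)$, some fiber $J_\om$ contains a compact set $K$ with $\diam K\le\ve$ and $\Hm^t_\infty(K)>0$. Cover $K$ by compact sets $A_j\subset K$ such that
$$
\sum_j(\diam A_j)^t<2\,\Hm^t_\infty(K)\le2\sum_j\Hm^t_\infty(A_j).
$$
One of these sets, call it $A$, satisfies $\Hm^t_\infty(A)>\frac12(\diam A)^t$. In particular $r:=\diam A\in(0,\ve]$. Pick $z\in A$. The compact set $(A-z)/r\subset\overline\DD$ has $t$--dimensional content greater than $1/2$, and by Lemma~\ref{lRes} a member of $\cF$ maps it into a fiber $J_{\sigma^n\om}$.

Doing this for a sequence $t_k\nearrow s$, we obtain compact sets $E_k\subset\overline\DD$, functions $\varphi_k\in\cF$, and sequences $\tau^k\in\Sigma_u$ with
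$$
\Hm^{t_k}_\infty(E_k)>\tfrac12\quad\text{and}\quad\varphi_k(E_k)\subset J_{\tau^k}.
$$
Along a subsequence, $E_k\to E$ in the Hausdorff metric, $\varphi_k\to\varphi\in\cF$, and $\tau^k\to\tau$. By Corollary~\ref{cFib}(b), $\varphi(E)\subset J_\tau$.

Every cover of the compact set $E$ by bounded open sets has a finite subcover $W_1,\dots,W_m$, and this subcover also covers $E_k$ for large $k$. Hence
$$
\sum_{j=1}^m(\diam W_j)^s=\lim_{k\to\infty}\sum_{j=1}^m(\diam W_j)^{t_k}\ge\tfrac12,
$$
and so $\Hm^s(E)\ge1/2$. Finally, $\varphi$ is non--constant, so it has only finitely many critical points in $\overline\DD$, and it is bi--Lipschitz near every other point. As $s>0$, it follows that $\Hm^s(J_\tau)\ge\Hm^s(\varphi(E))>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
Clearly $s\le h$. The fiber $J_\tau$ of Proposition~\ref{pMax} has $\Hm^s(J_\tau)>0$, so it attains the supremum $s$. If \eqref{H} holds, then $\Hm^h(J_\tau)=0$ by Proposition~\ref{pNull}, and therefore $s<h$. If \eqref{H} fails for the index $i$, then $J_{(i,i,\dots)}=J(f_i)=J$, and $s=h$.
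\end{proof}

\begin{proof}[Proof of Theorems~\ref{tA} and~\ref{tASU}]
Theorem~\ref{tA} follows from Proposition~\ref{pOSC} and Theorem~\ref{tB}. By Remark~\ref{rFNR}, it implies both assertions of Theorem~\ref{tASU}.
\end{proof}

\section{Examples}

We close with one example on each side of the alternative in Theorem~\ref{tB}.

\begin{ex}
The semigroup $G=\langle z^2+2,\,z^2-2\rangle$ is *semi--hyperbolic \cite[Example 5.8]{Su01} and satisfies the Open Set Condition with $U=B(0,2)$; see also \cite[Section 17]{ASU}. It is not expanding, since the critical point $0$ lies in $J(z^2-2)$. Theorem~\ref{tASU} therefore gives a strict inequality for each fiber separately, while Theorem~\ref{tA} gives one gap for all fibers.
\end{ex}

\begin{ex}
For $G=\langle z^2,z^3\rangle$, the set $J(G)$ and all fiber Julia sets equal the unit circle. The only critical values are $0$ and $\infty$, so $G$ is *semi--hyperbolic. Thus the Open Set Condition cannot simply be deleted from Theorem~\ref{tA}.
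\end{ex}

\end{document}
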